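# Spurious equilibria of thin plates below the Von Kármán regime: stability and genericity

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a thin nonlinearly elastic plate of thickness $h$, under pure Neumann conditions and dead loads of order $h^\alpha$, with $2\le\alpha<3$. Its global minimizers are described by the Kirchhoff model or by its linearization. We prove that neither stability nor a generic choice of the load forces the other equilibria to converge to stationary points of these models. First, we construct a fixed load, of any prescribed finite smoothness, under which local minimizers converge to a non-stationary state. Then, for an open and dense set of localized loads, we obtain equilibria with the same behaviour by a min-max argument. This second result holds for almost every load intensity and for a class of materials that covers all isotropic elastic moduli.

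**Keywords**: Dimension reduction · Thin plates · Convergence of equilibria · Local minimizers · Min-max methods

**AMS Classification**: 74K20 · 74B20 · 74G35 · 49J45 · 58E05

## 1 Introduction

Friesecke, James and Müller [3, 4] derived a hierarchy of plate models from three-dimensional elasticity. Loads of order $h^\alpha$ correspond to elastic energies of order $h^{2\alpha-2}$. One obtains the Kirchhoff model for $\alpha=2$, its linearization (the constrained Von Kármán model) for $2<\alpha<3$, and the Von Kármán model for $\alpha=3$. Lecumberry and Müller [10] determined which model applies in the presence of planar forces. Tolotti [20] treated the pure Neumann problem, using the optimal rotations of Maor and Mora [12]. He showed, in particular, that if a load of order $h^2$ has a normal component in an optimally rotated frame, then the plate bends with an energy of order $h^2$.

These results concern almost minimal energies. A loaded plate, however, may rest in any stable equilibrium, and it is natural to ask whether equilibria converge to equilibria of the limit model. This is true for rods in the bending regime [13]. For plates it was proved in the Von Kármán regime by Müller and Pakzad [15], and for all $\alpha\ge3$, under physical growth conditions, by Mora and Scardia [14]; see [11] for shells. The range $2\le\alpha<3$, where the limit model carries an isometry constraint, is left open in [14].

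One might expect any failure in this range to be confined to unstable states or to exceptional loads. In the present work we rule out both possibilities. We call a family of deformations *spurious* if it converges to a flat state that is not stationary for the limit model. For every $\alpha\in[2,3)$ we prove the following.

- There is one load on the square, independent of $h$ and of the material, that admits a spurious family of *local minimizers* (Theorem 2.2). The same holds in the clamped setting of [14].
- For a suitable class of materials and on every plate, spurious equilibria exist for an *open and dense* set of localized loads, at almost every intensity (Theorem 2.4).

The first result rests on the stiffening of a sheet by curvature, familiar from tape springs [18]. A corrugation, however shallow, prevents bending along any line that crosses it. We superpose loads that favour finer and shallower corrugations, each in a direction in which the previous loads exert almost no moment. The limit energy then has infinitely many wells accumulating at the flat state. We transfer them to the three-dimensional problem by the method of Kohn and Sternberg [9].

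The second result is topological. A plate bent inside a small disc has a well-defined direction of bending. This direction cannot be turned through half a revolution by a contractible loop of states with energy below that of the flat state. Hence there is a min-max level converging to the flat level. Critical values were related to $\Gamma$-limits by Jerrard and Sternberg [8], but such information does not locate the critical points. We locate them with Struwe's monotonicity trick [19, 7].

Section 2 contains the notation and the statements. Theorems 2.2 and 2.4 are proved in Sections 3 and 4. Appendix A collects known results and the test deformations, and Appendix B contains two auxiliary facts used in Section 4.

## 2 Notations and main results

### 2.1 Notations and functional setting

The energy density $W:\mathbb R^{3\times3}\to[0,+\infty]$ is a Borel function such that:

- **(W1)** $W$ vanishes exactly on $\mathrm{SO}(3)$;
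- **(W2)** $W$ is $C^2$ near $\mathrm{SO}(3)$;
- **(W3)** $W(RH)=W(H)$ for all $R\in \mathrm{SO}(3)$;
- **(W4)** $W(H)\ge c\operatorname{dist}^2(H,\mathrm{SO}(3))$ for some $c>0$.

We set $Q=D^2W(\mathrm{Id})$ and $\bar Q(B)=\min_{d\in\mathbb R^3}Q(B+d\otimes e_3)$ for $B\in\mathbb R^{2\times2}$. Planar vectors and matrices are extended by zeros when needed.

Let $S\subset\mathbb R^2$ be a bounded Lipschitz domain and $\Omega=S\times(-\frac12,\frac12)$. We write $x=(x',x_3)$, $\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3)$, and $\bar y$ for the average of $y$ in $x_3$. Fix $\alpha\in[2,3)$ and put $\varepsilon=h^{\alpha-2}$. Given $f\in L^2(S;\mathbb R^3)$ with zero mean and an intensity $\lambda>0$, we define
$$
E_h(y)=\int_\Omega W(\nabla_hy)\,dx,\qquad J_h^\lambda(y)=E_h(y)-\lambda h^\alpha\int_\Omega f\cdot y\,dx .
$$
As in [12, 20], let
$$
F(R)=\int_S f\cdot Rx'\,dx',\qquad F_*=\max_{\mathrm{SO}(3)}F,\qquad \mathcal R=\{R\in \mathrm{SO}(3):F(R)=F_*\}.
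$$
The normal component of the load in the frame $R$ is $g_R=f\cdot Re_3$. Differentiating $F$ at a maximum point gives
$$
\int_S g_R\,\ell\,dx'=0\quad\text{for all }R\in\mathcal R\text{ and all affine }\ell. \tag{2.1}
$$
Up to an additive constant, $h^{2-2\alpha}J_h^\lambda$ equals $A_h-\lambda L_h$, where
$$
A_h(y)=\frac{E_h(y)}{\varepsilon^2h^2},\qquad L_h(y)=\frac1\varepsilon\Big(\int_\Omega f\cdot y\,dx-F_*\Big).
$$

Let $\mathcal A_{\rm iso}$ be the set of isometric immersions in $W^{2,2}(S;\mathbb R^3)$, and let $\mathcal A_{\det}=\{v\in W^{2,2}(S):\det\nabla^2v=0\}$. For $z\in\mathcal A_{\rm iso}$ with normal $\nu$ we put $\mathrm{II}=\nabla z^T\nabla\nu$. The limit energies are
$$
\frac1{24}\int_S\bar Q(\mathrm{II})-\lambda\int_Sf\cdot z\qquad(\alpha=2,\ z\in\mathcal A_{\rm iso}),
$$
$$
\frac1{24}\int_S\bar Q(\nabla^2v)-\lambda\int_Sg_Rv\qquad(\alpha>2,\ v\in\mathcal A_{\det},\ R\in\mathcal R).
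$$
The *flat states* are the rigid motions $z=Rx'+c$ for $\alpha=2$, and the pairs $(v,R)$ with $v$ affine for $\alpha>2$.

A smooth state is *stationary* if the limit energy has zero derivative along every smooth family of admissible states through it (compare [6]). Any solution of an Euler–Lagrange equation with multipliers has this property. A *ridge function* is a smooth function of the form $\varphi(x'\cdot\omega)$, with $|\omega|=1$.

**Lemma 2.1.** *If $R\in\mathcal R$ and $g_R\not\equiv0$, then the flat states with rotation $R$ are not stationary.*

*Proof.* Let $\hat g_R$ be the Fourier transform of $g_R$, extended by zero. Consider the real ridge function
$$
v_\omega(x')=\int_{-1}^1\hat g_R(s\omega)e^{is\omega\cdot x'}ds,\qquad\text{for which}\qquad\int_Sg_Rv_\omega=\int_{-1}^1|\hat g_R(s\omega)|^2ds. \tag{2.2}
$$
By analyticity, the last integral is positive unless $\hat g_R$ vanishes on $\mathbb R\omega$. Hence it is positive for some $\omega$. For $\alpha>2$ we add $tv_\omega$ to $v$. For $\alpha=2$ we use the cylinders $Rz_t$ of (A.2). In both cases the derivative of the energy at $t=0$ is $-\lambda\int_S g_Rv_\omega\neq0$. ∎

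Suppose that $g_R\not\equiv0$ for every $R\in\mathcal R$. We say that a family $(y_h)$ is *spurious* if
$$
A_h(y_h)\to0\qquad\text{and}\qquad\min_{R\in\mathcal R}\|\nabla_hy_h-R\|_{L^2(\Omega)}\to0. \tag{2.3}
$$
Such a family satisfies the energy bound $E_h(y_h)\le Ch^{2\alpha-2}$ of its regime. Yet, by Lemma 2.1 and Proposition A.2, none of its limits is stationary.

### 2.2 Main results

Our first theorem concerns stable equilibria.

**Theorem 2.2.** *Let $S=(-1,1)^2$ and $n\in\mathbb N$. There is $f\in C^n_c(S;\mathbb R^3)$, with zero mean, $\mathcal R=\{\mathrm{Id}\}$ and $f\cdot e_3\not\equiv0$, that has the following property. Let $W$ satisfy (W1)–(W4), and let $E_h$ be sequentially weakly lower semicontinuous in $W^{1,2}$. Then, for every $\alpha\in[2,3)$, every $\lambda>0$ and all small $h$, the functional $J_h^\lambda$ has a local minimizer $y_h$ in the $L^2$ topology, and the family $(y_h)$ is spurious.*

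No upper bound on $W$ is assumed, so $W$ may blow up as $\det H\to0^+$. Under Ball's condition $|DW(H)H^T|\le C(W(H)+1)$, local minimizers solve the equilibrium equations [2, Theorem 2.4], in the form used in [14].

**Remark 2.3.** The theorem also holds, with a purely normal load, for a plate clamped along the side $x_2=-1$; see the end of Section 3. Thus the main theorem of [14] does not extend to any $\alpha\in[2,3)$, even for local minimizers.

For the second theorem we need a compactness assumption.

- **(W5)** $W$ is finite and $C^1$, it satisfies $c|H|^p-C\le W(H)\le C(1+|H|^p)$ for some $p>3$, and $W+c_0\det$ is convex for some $c_0\in\mathbb R$.

For example, (W1)–(W5) hold for
$$
W(H)=c_0\Big(\frac3p\Big(\frac{|H|^2}{3}\Big)^{p/2}-\det H+1-\frac3p\Big),\qquad c_0>0,\ p>3 .
$$
Here $Q(H)=2c_0|\operatorname{sym}H|^2+c_0\frac{p-5}{3}(\operatorname{tr}H)^2$, so every admissible pair of Lamé moduli occurs. Under (W5), $J^\lambda_h$ is $C^1$ on $W^{1,p}(\Omega;\mathbb R^3)$. Its critical points are the weak solutions of the traction problem.

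Fix a disc $B_r=B_r(x_0)$ with $B_{3r}(x_0)\subset S$. Let $\mathcal H$ be the space of loads in $L^2(S;\mathbb R^3)$ that have zero mean and vanish outside $B_r$. We consider the condition
$$
\hat g_R\text{ does not vanish identically on }\mathbb R\omega,\quad\text{for all }R\in\mathcal R\text{ and }|\omega|=1. \tag{G}
$$

**Theorem 2.4.** *Condition (G) defines an open and dense subset of $\mathcal H$. Assume that $f\in\mathcal H$ satisfies (G), that $W$ satisfies (W1)–(W5), and that $\alpha\in[2,3)$. Then every sequence $h\to0$ has a subsequence along which, for almost every $\lambda>0$, the functionals $J^\lambda_h$ eventually have critical points forming a spurious family.*

For $\alpha=2$ these loads violate the compatibility condition of [20]. Hence their quasi-minimizers bend, while other equilibria stay flat in the limit.

The load in Theorem 2.2 is special, and the equilibria in Theorem 2.4 are not claimed to be stable. We do not know whether stable spurious equilibria exist for an open set of loads. Nor do we know whether limits of equilibria are stationary on their curved part.

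## 3 Stable spurious equilibria

In this section we prove Theorem 2.2. We start with the construction of the load.

Let $N=2n+8$. Choose a non-zero even function $\zeta_0\in C_c^\infty(-\frac12,\frac12)$ and set
$$
\zeta=\zeta_0^{(N)},\qquad\sigma(\xi)=\int\zeta(t)\cos(\xi t)\,dt .
$$
After multiplying $\zeta_0$ by a constant, we have $\max|\sigma|=\sigma(\xi_0)=1$ for some $\xi_0$. For $j\ge1$ put
$$
s_j=\tfrac1{20}(1-2^{-j}),\qquad\rho_j=\tfrac13(s_{j+1}-s_j),\qquad T_j=[-s_j-2\rho_j,\,s_j+2\rho_j],
$$
$$
K_j=[-\tfrac12,\tfrac12]\times[-s_j,s_j],\qquad K=[-\tfrac12,\tfrac12]\times[-\tfrac1{20},\tfrac1{20}].
$$
Choose $\chi_j\in C^\infty_c(-s_{j+1},s_{j+1})$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $T_j$. Given numbers $k_j\ge2$, let $a_j=k_j^{-n-3}$ and
$$
\Phi_j=a_j\zeta(x_1)\chi_j(x_2)\cos(k_jx_2),\qquad\Psi_j=\sum_{i<j}a_i\zeta_0(x_1)\chi_i(x_2)\cos(k_ix_2).
$$
Then $\sum_{i<j}\Phi_i=\partial_1^N\Psi_j$, and $\Psi_j$ is supported in the interior of $K_j$. We choose the $k_j$ inductively, so large that
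$$
\|\Phi_j\|_{C^{n+2}}\le2^{-j},\qquad a_{j+1}\le\frac{a_j}{k_j},\qquad\rho_j^{-1}+\|\chi_j'\|_\infty+\|\partial_2^N\Psi_j\|_\infty\le k_j^{1/8}. \tag{3.1}
$$
Finally, fix a non-zero $\psi\in C_c^\infty(S)$ with $\psi\ge0$, and define
$$
\Phi=\sum_j\Phi_j,\qquad g=\partial_2^2\Phi,\qquad f=ge_3-\nabla\psi .
$$
Then $f\in C_c^n$ has zero mean and $F(R)=(R_{11}+R_{22})\int\psi$, so $\mathcal R=\{\mathrm{Id}\}$. The planar load only serves to fix the orientation.

Let $\mathcal Y$ be the orthogonal complement of the affine functions in $L^2(S)$. We identify functions that differ by an affine one, and we study
$$
I(v)=\frac1{24}\int_S\bar Q(\nabla^2v)-\lambda\int_Sgv,\qquad v\in\mathcal A_{\det}\cap\mathcal Y .
$$
The sublevel sets of $I$ are compact in $\mathcal Y$. On them, $L^2$ convergence coincides with weak $W^{2,2}$ convergence.

From now on $j$ is large, and we drop it from $a,k,\chi,\rho$. The constants $C$, and those in $O(\cdot)$, do not depend on $j$. For $(d,\theta)\in[-\frac14,\frac14]^2$ we define a *leaf* and its *moment* by
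$$
\Gamma_{d,\theta}=\{(t,d+\theta t):|t|<1\},\qquad m(d,\theta)=\int_{-1}^1\Phi(t,d+\theta t)\,dt .
$$
The pair $(d,\theta)$ is *admissible* if $|\theta|\le k^{-1/2}$ or if $\Gamma_{d,\theta}$ misses the interior of $K_j$. Admissible pairs form a closed set. On their leaves, only $\Phi_j$ contributes significantly to the moment.

**Lemma 3.1.** *For every admissible pair,*
$$
m(d,\theta)=a\big(\chi(d)\cos(kd)\,\sigma(k\theta)+O(k^{-7/8})\big).
$$

*Proof.* By (3.1), the terms $\Phi_i$ with $i>j$ contribute $O(a/k)$.

For compactly supported $u$, the integral of $(\partial_1+\theta\partial_2)u$ along the leaf vanishes. Therefore the terms with $i<j$ contribute
$$
\theta^N\int_{-1}^1\partial_2^N\Psi_j(t,d+\theta t)\,dt .
$$
By admissibility, this is either zero or $O(k^{-N/2}k^{1/8})=O(ak^{-7/8})$.

In $\Phi_j$, replacing $\chi(d+\theta t)$ by $\chi(d)$ gives the main term, because $\zeta$ is even. The error is
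$$
a\int G(t)\cos(kd+k\theta t)\,dt,\qquad G(t)=\zeta(t)\big(\chi(d+\theta t)-\chi(d)\big).
$$
It vanishes if $\theta=0$. Otherwise $|G'|\le C|\theta|k^{1/8}$, and an integration by parts bounds it by $Cak^{-7/8}$. ∎

We say that $v\in\mathcal A_{\det}$ is *laminated* if there is a non-empty compact set $\mathcal L$ of admissible pairs such that:

- **(L1)** $|\theta-\theta'|\le|d-d'|$ for all $(d,\theta),(d',\theta')\in\mathcal L$;
- **(L2)** $\nabla v$ is constant on each leaf of $\mathcal L$;
- **(L3)** $\nabla^2v=0$ almost everywhere in $K$ outside these leaves.

By (L1), $\mathcal L$ is the graph of a function $\theta$ over a compact set $\mathcal D$. We extend $\theta$ to a $1$-Lipschitz map of $[-\frac14,\frac14]$ into itself. We also set
$$
b(\theta)=\tfrac1{12}\bar Q\big((-\theta,1)\otimes(-\theta,1)\big),
$$
which is a smooth positive function.

**Lemma 3.2.** *If $v$ is laminated, there is a function $\kappa$, vanishing outside $\mathcal D$, such that*
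$$
\int_Sgv=\int_{\mathcal D}m(d,\theta(d))\,\kappa(d)\,dd,\qquad\frac1{24}\int_S\bar Q(\nabla^2v)\ge\int_{\mathcal D}b(\theta(d))\,\kappa(d)^2\,dd .
$$
*If $\partial_2v$ takes the same value on all leaves with $d\in T\cap\mathcal D$, for some interval $T$, then $\kappa=0$ almost everywhere in $T$.*

*Proof.* The map $(t,d)\mapsto(t,d+\theta(d)t)$ is injective and locally bi-Lipschitz for $|t|<1$. Its Jacobian is $1+\theta'(d)t$.

For almost every $t$, the function $d\mapsto\partial_2v(t,d+\theta(d)t)$ is absolutely continuous. By (L2) these functions coincide on $\mathcal D$. Hence they have a common derivative $\kappa$ almost everywhere on $\mathcal D$, and
$$
\partial_2^2v(t,d+\theta(d)t)\,\big(1+\theta'(d)t\big)=\kappa(d).
$$
This gives the last assertion. Since $\int gv=\int\Phi\,\partial_2^2v$ and $\operatorname{supp}\Phi\subset K$, the first formula follows from (L3) by a change of variables.

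By Lemma A.4(i), $\nabla^2v=\partial_2^2v\,(-\theta,1)\otimes(-\theta,1)$ almost everywhere on the union of the leaves. The bending energy of this set is
$$
\int_{\mathcal D}\frac{b(\theta)\kappa^2}{2}\int_{-1}^1\frac{dt}{1+\theta't}\,dd .
$$
The inner integral is at least $2$, by Jensen's inequality. ∎

Set
$$
\Lambda=\frac{\lambda^2}{4b(0)},\qquad M=\int\chi(d)^2\cos^2(kd)\,dd,\qquad c_j=-\Lambda a^2\big(M-k^{-3/4}\big).
$$
Note that $c_j<0$ for large $j$. The next proposition provides the wells of $I$.

**Proposition 3.3.** *For large $j$, the set $\mathcal U_j$ of laminated functions with $I(v)\le c_j$ is compact in $\mathcal Y$ and relatively open in $\{I\le c_j\}$. On $\mathcal U_j$ we have $\int_S gv\le Ca^2$. Moreover, $\mathcal U_j$ contains a ridge function $v_j$ with*
$$
I(v_j)\le c_j-\tfrac12\Lambda a^2k^{-3/4},\qquad\|\nabla v_j\|_\infty\le Cak^{-7/8}. \tag{3.2}
$$

*Proof.* **Step 1.** We construct $v_j$. Let $\theta_*=\xi_0/k$ and $v_j=\varphi(x_2-\theta_*x_1)$, where $\varphi=0$ on $(-\infty,-\frac1{20}]$ and
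$$
\varphi''(d)=\frac{\lambda a}{2b(0)}\chi(d)\cos(kd).
$$
This function is laminated, with $\mathcal L=[-\frac14,\frac14]\times\{\theta_*\}$ and $\kappa=\varphi''$. Equality holds for it in Lemma 3.2. By Lemma 3.1,
$$
I(v_j)=-\Lambda a^2\big(M+O(k^{-7/8})\big).
$$
An integration by parts bounds $\varphi'$, and (3.2) follows. In particular $g\not\equiv0$.

**Step 2.** We prove compactness. Let $v_i\in\mathcal U_j$ converge to $v$. Up to a subsequence, the sets $\mathcal L_i$ converge in the Hausdorff distance to a set $\mathcal L$. Admissibility and (L1) pass to the limit, and so does (L2), by Lemma A.4(ii). A compact subset of $K$ that misses the leaves of $\mathcal L$ misses those of $\mathcal L_i$ for large $i$. This gives (L3).

**Step 3.** Let $v\in\mathcal U_j$. Since $I(v)\le0$ and $|m|\le Ca$ on $\mathcal L$, Lemma 3.2 gives $\|\kappa\|_{L^2}\le Ca$. Hence $\int gv\le Ca^2$.

Minimizing pointwise in $\kappa$, and using Lemma 3.1 and $|\theta|\sigma^2(k\theta)\le C/k$, we also get
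$$
I(v)\ge-\frac{\lambda^2}{4}\int_{\{\kappa\ne0\}}\frac{m^2}{b(\theta)}\,dd\ge-\Lambda a^2\Big(\int_{\{\kappa\ne0\}}\chi^2\cos^2(kd)\,\sigma^2(k\theta)\,dd+Ck^{-7/8}\Big).
$$
Comparison with $c_j$ yields
$$
\int\chi^2\cos^2(kd)\,\big(1-\mathbf 1_{\{\kappa\ne0\}}\sigma^2(k\theta)\big)\,dd\le2k^{-3/4}. \tag{3.3}
$$
The integrand is non-negative. If $T\subset T_j$ is an interval of length $k^{-2/3}$, then $\int_T\cos^2(kd)\,dd\ge\frac14k^{-2/3}$. By (3.3), every such $T$ contains a set of positive measure on which
$$
\kappa\ne0\qquad\text{and}\qquad\sigma^2(k\theta)\ge\tfrac12. \tag{3.4}
$$
On that set $|\theta|\le C/k$, because $\sigma$ decays at infinity. Since $\theta$ is $1$-Lipschitz, we conclude that $|\theta|\le2k^{-2/3}$ on $T_j$.

**Step 4.** We show that every $v\in\mathcal U_j$ has the following property.

**(P)** $\nabla v$ is not constant on any segment of length $2\rho$, with midpoint in $K_j$, whose slope has modulus at least $k^{-1/2}$. Vertical segments are included.

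The heights of the endpoints of such a segment lie in $T_j$. They differ by at least $\rho k^{-1/2}\ge k^{-5/8}$. By Step 3, the segment therefore meets $\Gamma_{d,\theta(d)}$ for all $d$ in an interval $T\subset T_j$ of length $k^{-5/8}-4k^{-2/3}\ge k^{-2/3}$. If $\nabla v$ were constant on the segment, Lemma 3.2 would give $\kappa=0$ almost everywhere in $T$. This contradicts (3.4).

**Step 5.** Conversely, we show that (P) implies that $v$ is laminated. We use the set $\Sigma_v$ and the rulings of Theorem A.3.

By (P), the segment $\{0\}\times[-\rho,\rho]\subset K_j$ meets $\Sigma_v$. Again by (P), every ruling that meets $K_j$ has slope less than $k^{-1/2}$ in modulus. Thus there is a ruling $\Gamma_0$ that joins the vertical sides of $S$ within the strip $|x_2|\le\frac1{20}+\frac1{40}$.

Consider any other ruling through a point of $K\cap\Sigma_v$, and suppose, say, that it lies above $\Gamma_0$. It cannot cross $\Gamma_0$. Going downwards from that point, it reaches a vertical side after a horizontal distance of at least $\frac12$ and a drop of at most $\frac18$. Hence it is a leaf $\Gamma_{d,\theta}$ with $|d|,|\theta|\le\frac14$.

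These pairs are admissible, and they satisfy (L1) because rulings do not cross. Their closure is a set $\mathcal L$ as required.

Steps 4 and 5 show that $\mathcal U_j$ is the set of points of $\{I\le c_j\}$ satisfying (P). By Lemma A.4(ii), the failure of (P) is a closed condition. Hence $\mathcal U_j$ is relatively open. ∎

*Proof of Theorem 2.2.* Let $\pi_h(y)$ be the orthogonal projection of $\bar y_3/\varepsilon$ onto $\mathcal Y$. Then
$$
A_h(y)-\lambda L_h(y)=A_h(y)-\lambda\int_Sg\,\pi_h(y)+\lambda P_h(y),\qquad P_h(y)=\frac1\varepsilon\int_\Omega\psi\,(2-\partial_1y_1-\partial_2y_2)\,dx .
$$
By (W4), $P_h\ge-ChA_h^{1/2}$.

Suppose that $A_h(y_h)$ is bounded. By Proposition A.2, along a subsequence, $\pi_h(y_h)$ converges to some $v\in\mathcal A_{\det}$, and
$$
\liminf_{h\to0}\,(A_h-\lambda L_h)(y_h)\ge I(v). \tag{3.5}
$$
Indeed, for $\alpha=2$ the limit is $z_3$, whose Hessian is $-\nu_3\mathrm{II}$. For $\alpha>2$ it is $R_{33}$ times the limit displacement. The factors $\nu_3$ and $R_{33}$ can only decrease the bending energy.

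Fix a large $j$. By Proposition 3.3, there is $\delta>0$ such that the closed $\delta$-neighbourhood $\mathcal N$ of $\mathcal U_j$ in $\mathcal Y$ meets $\{I\le c_j\}$ only in $\mathcal U_j$. The deformations $Y_h=Y_h[v_j,1]$ of Lemma A.5 satisfy $\pi_h(Y_h)\to v_j$. By (3.2), they also satisfy
$$
\limsup_{h\to0}\,(A_h-\lambda L_h)(Y_h)\le I(v_j)+C\|\nabla v_j\|^2_\infty<c_j .
$$
For small $h$, the direct method gives a minimizer $y_h^j$ of $J_h^\lambda$ among the deformations with zero mean and $\pi_h(y)\in\mathcal N$. By (A.1), $A_h(y^j_h)$ is bounded.

By (3.5), every limit of $\pi_h(y_h^j)$ belongs to $\mathcal N\cap\{I\le c_j\}=\mathcal U_j$. Thus $\pi_h(y^j_h)$ is an interior point of $\mathcal N$ for small $h$. Since $J_h^\lambda$ is translation invariant, $y_h^j$ is a local minimizer in $L^2$. Moreover,
$$
\limsup_{h\to0}\,(A_h+\lambda P_h)(y_h^j)\le\lambda\max_{v\in\mathcal U_j}\int_Sgv\le Ca_j^2 .
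$$

Now let $j=j(h)\to\infty$ slowly enough, and set $y_h=y_h^{j(h)}$. Then $A_h(y_h)\to0$ and $P_h(y_h)\to0$. By Proposition A.1, there are rotations $R_h$ with $\|\nabla_hy_h-R_h\|_{L^2}\to0$. Since $\varepsilon P_h(y_h)\to0$, we have $(R_h)_{11}+(R_h)_{22}\to2$. Hence $R_h\to\mathrm{Id}$, and (2.3) holds. ∎

To prove Remark 2.3, note that $v_j$ vanishes near the side $x_2=-1$. After a translation, $Y_h$ equals $(x',hx_3)$ there. The argument therefore applies with the clamping condition in place of the zero mean condition. One can take $\psi=0$, since for clamped plates $A_h(y_h)\to0$ already implies $\nabla_hy_h\to\mathrm{Id}$ (see [10]). The limit is not stationary, because $v_j$ is an admissible direction and $\int gv_j>0$.

## 4 Spurious equilibria for generic loads

In this section we prove Theorem 2.4. The assertion on (G) is Lemma B.2. We fix $f\in\mathcal H$ satisfying (G), and we work in the space $X$ of maps in $W^{1,p}(\Omega;\mathbb R^3)$ with zero mean. With $\mu=1/\lambda$, the critical points of $J_h^\lambda$ are those of
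$$
G_h^\mu=\mu A_h-L_h .
$$

We first define the direction of bending. For $0<s\le r/10$, let $w_s$ be the convolution of $w$ with a standard mollifier at scale $s$. Put $D=(\partial_1+i\partial_2)^2$ and
$$
Z_s(w)=\int_{B_r}\Delta w_s\cdot Dw_s\,dx'\in\mathbb C,\qquad w\in L^2(S;\mathbb R^3).
$$
The functional $Z_s$ is continuous and $2$-homogeneous. It is unchanged if we rotate $w$ or add an affine map to it. If $w$ is the sum of an affine map and a function of $x'\cdot\omega$, then
$$
Z_s(w)\in(\omega_1+i\omega_2)^2\,[0,\infty). \tag{4.1}
$$

**Proposition 4.1.** *For all $\mu,\eta>0$ there are $s,h_0>0$ such that $Z_s(\bar y)\ne0$ whenever $h<h_0$ and $G_h^\mu(y)\le-\eta$.*

*Proof.* **Step 1.** Let $w\in\mathcal A_{\rm iso}$, or let $w=ve_3$ with $v\in\mathcal A_{\det}$. We claim that
$$
|Z_s(w)|\ge c\|\nabla^2w_s\|^2_{L^2(B_r)}-Cs\|\nabla^2w\|_{L^2(S)}^2, \tag{4.2}
$$
with $c,C>0$ depending only on $r$. We apply Theorem A.3 on $B_{3r}$. We may assume that $\Sigma_w$ meets $B_{1.1r}$, since otherwise there is nothing to prove.

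For $x\in\Sigma_w\cap B_{1.1r}$, let $(n_1,n_2)$ be a unit normal to the ruling through $x$, and set $u(x)=(n_1+in_2)^2$. Write $q=\Delta w$. By Lemma A.4(i), $Dw=uq$ almost everywhere on this set. Outside $\Sigma_w$ we have $\nabla^2w=0$.

The lines that carry two distinct rulings, through $x$ and $\tilde x$, are parallel or meet outside $B_{3r}$. Hence the angle $\vartheta$ between them satisfies
$$
\vartheta\le\vartheta_0:=2\arcsin\frac{1.1}{3}<\frac\pi4,\qquad\sin\vartheta\le\frac{|x-\tilde x|}{1.9\,r}.
$$
Thus $u$ is Lipschitz. Also, if $u_0$ is one of its values, then $\operatorname{Re}(\bar u_0u)\ge\cos2\vartheta_0>0$.

For $x\in B_r$, the Lipschitz bound gives
$$
Dw_s(x)=u_x\,q_s(x)+O\big(s\,|q|_s(x)\big),
$$
where $u_x$ is a value of $u$. Since $2|\nabla^2w_s|^2=|q_s|^2+|Dw_s|^2$, we deduce that
$$
\operatorname{Re}(\bar u_0\,q_s\cdot Dw_s)\ge c|\nabla^2w_s|^2-Cs\,(|q|_s)^2 .
$$
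Integration proves (4.2).

**Step 2.** By (A.1), $G_h^\mu(y)\le-\eta$ implies that $A_h(y)\le C_1$, with $C_1=C_1(\mu)$, and that $L_h(y)\ge\eta$. We now define a class $\mathcal C$ of limit states, taking $C_2$ large in terms of $C_1$.

- For $\alpha=2$, it consists of the $w\in\mathcal A_{\rm iso}$ with $\|w\|_{W^{2,2}}\le C_2$ and $\int f\cdot w\ge F_*+\eta$.
- For $\alpha>2$, it consists of the $w=ve_3$ with $v\in\mathcal A_{\det}$, $\|v\|_{W^{2,2}}\le C_2$, and $\int g_Rv\ge\eta$ for some $R\in\mathcal R$.

The class $\mathcal C$ is weakly compact. None of its elements is affine on $B_r$: this follows from the definition of $F_*$ in the first case, and from (2.1) in the second.

Consequently, $\|\nabla^2w_s\|_{L^2(B_r)}$ is bounded away from zero, uniformly for $w\in\mathcal C$ and small $s$. Otherwise, a weak limit in $\mathcal C$ would be affine on $B_r$. By (4.2), we can fix $s$ such that $Z_s\ne0$ on $\mathcal C$.

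**Step 3.** Suppose that $G_h^\mu(y_h)\le-\eta$ and $Z_s(\bar y_h)=0$ along a sequence $h\to0$. We apply Proposition A.2.

If $\alpha=2$, then up to translations $\bar y_h\to w\in\mathcal C$. Hence $Z_s(w)=0$, a contradiction.

If $\alpha>2$, then
$$
\eta\le L_h(y_h)=\varepsilon^{-1}\big(F(R_h)-F_*\big)+\int_Sg_{R_h}v+o(1).
$$
It follows that $R_h\to R\in\mathcal R$ and $\int g_Rv\ge\eta$. After subtracting an affine function from $v$, we have $ve_3\in\mathcal C$. On the other hand, $Z_s(ve_3)=\lim\varepsilon^{-2}Z_s(\bar y_h)=0$, again a contradiction. ∎

Fix $R\in\mathcal R$ and an interval $[\mu_1,\mu_2]\subset(0,\infty)$. The ridge functions $v_\omega$ in (2.2) depend continuously on $\omega$, and $v_{-\omega}=v_\omega$. By (G), $\int g_Rv_\omega\ge\gamma>0$ for all $\omega$. By Lemma A.5, there is $\tau_0>0$ such that, for small $h$,
$$
G_h^\mu\big(RY_h[v_\omega,\tau]\big)\le C\tau^2-\tfrac12\gamma\tau\le-\tfrac14\gamma\tau\qquad\text{for }0\le\tau\le\tau_0,\ \mu\le\mu_2. \tag{4.3}
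$$
We subtract the mean from these deformations. On the closed unit disc $\mathbb D\subset\mathbb C$, define
$$
\phi_h(te^{2i\theta})=RY_h[v_{(\cos\theta,\sin\theta)},\,t\tau_0].
$$
This is a well-defined continuous map into $X$. Let $\mathcal P_h$ be the set of continuous maps $\phi:\mathbb D\to X$ that agree with $\phi_h$ on $\partial\mathbb D$, and set
$$
c_h(\mu)=\inf_{\phi\in\mathcal P_h}\max_{\mathbb D}G_h^\mu\circ\phi .
$$
On $\partial\mathbb D$ the energy is at most $-\eta_0$, where $\eta_0=\gamma\tau_0/4$.

**Lemma 4.2.** *The function $c_h$ is non-decreasing, and $c_h\to0$ uniformly on $[\mu_1,\mu_2]$.*

*Proof.* Monotonicity follows from $A_h\ge0$, and (4.3) gives $c_h\le0$. Let $0<\eta<\eta_0$, and take $s,h_0$ from Proposition 4.1 for $\mu_1$ and $\eta$.

Suppose that $c_h(\mu_1)<-\eta$ for some small $h<h_0$. Then, for some $\phi\in\mathcal P_h$, the continuous map $\xi\mapsto Z_s(\overline{\phi(\xi)})$ has no zero in $\mathbb D$, the bar denoting the average in $x_3$. By (4.1), its value at $e^{2i\theta}$ is a positive multiple of $e^{2i\theta}$. So it has winding number one on $\partial\mathbb D$, which is impossible. ∎

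A small min-max level does not by itself imply a small elastic energy. The monotonicity trick supplies this information.

**Lemma 4.3.** *Let $\mu\in(\mu_1,\mu_2)$ be a point of differentiability of $c_h$, with $c_h(\mu)>-\eta_0$ and $c_h'(\mu)<\delta$. Then $G_h^\mu$ has a critical point $y$ with $G_h^\mu(y)=c_h(\mu)$ and $A_h(y)\le2\delta$.*

*Proof.* Write $c=c_h(\mu)$ and $G=G_h^\mu$. For small $t>0$, put $e=\delta t$ and choose $\phi\in\mathcal P_h$ with $G_h^{\mu+t}\circ\phi\le c+e$. Then $G\circ\phi\le c+e$. Wherever $G\circ\phi\ge c-e$, we have
$$
A_h\circ\phi=t^{-1}(G_h^{\mu+t}-G)\circ\phi\le2\delta .
$$
The set $\mathcal S=\{A_h\le2\delta\}$ is bounded in $X$, by (W5). We claim that some $y_t\in X$ satisfies
$$
|G(y_t)-c|\le2e,\qquad\operatorname{dist}(y_t,\mathcal S)\le2\sqrt e,\qquad\|G'(y_t)\|<8\sqrt e .
$$
If not, the quantitative deformation lemma [21, Lemma 2.3] gives a continuous map of $X$ into itself with three properties:

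- it does not increase $G$;
- it fixes the points where $G<c-2e$;
- it sends $\mathcal S\cap\{G\le c+e\}$ into $\{G\le c-e\}$.

For small $t$, its composition with $\phi$ belongs to $\mathcal P_h$ and has energy at most $c-e$. This contradicts the definition of $c$, and the claim follows.

Let $t\to0$. Since $A_h$ is Lipschitz on bounded sets, $\limsup A_h(y_t)\le2\delta$. We conclude by Lemma B.1. ∎

*Proof of Theorem 2.4.* Let $\delta_h=(h+|c_h(\mu_1)|)^{1/2}$, which tends to zero by Lemma 4.2. Since $\int_{\mu_1}^{\mu_2}c_h'\le\delta_h^2$, we have $c_h'<\delta_h$ outside a set of measure at most $\delta_h$.

For the remaining $\mu$, Lemma 4.3 gives a critical point $y_h$ with
$$
A_h(y_h)\le2\delta_h,\qquad L_h(y_h)=\mu A_h(y_h)-c_h(\mu)\ge0 .
$$
The rotation $R_h$ of Proposition A.1 then satisfies
$$
\|\nabla_hy_h-R_h\|_{L^2}\le C\delta_h^{1/2},\qquad F(R_h)\ge F_*-C\delta_h^{1/2}.
$$
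Therefore (2.3) holds, uniformly with respect to these $\mu$.

Given a sequence $h\to0$, choose its $i$-th subsequence element $h_i$ so small that two conditions hold for the interval $[1/i,i]$. The exceptional set has measure at most $2^{-i}$, and both quantities in (2.3) are at most $1/i$. By the Borel–Cantelli lemma, almost every $\mu>0$ is exceptional for only finitely many $i$. The same then holds for $\lambda=1/\mu$. ∎

## A Rigidity, compactness and test deformations

The first two statements are due to Friesecke, James and Müller [3, 4]; see also [20, Appendix A].

**Proposition A.1.** *For every $y\in W^{1,2}(\Omega;\mathbb R^3)$ there is $R\in \mathrm{SO}(3)$ with*
$$
\|\nabla_hy-R\|_{L^2}\le Ch^{-1}E_h(y)^{1/2}=C\varepsilon A_h(y)^{1/2}.
$$

With this $R$, the Poincaré inequality gives
$$
L_h(y)\le\varepsilon^{-1}\big(F(R)-F_*\big)+CA_h(y)^{1/2}\le CA_h(y)^{1/2}. \tag{A.1}
$$

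**Proposition A.2.** *Let $A_h(y_h)$ be bounded as $h\to0$. Up to a subsequence and to translations of $y_h$, the following hold.*

1. *If $\alpha=2$, then $\bar y_h\to z\in\mathcal A_{\rm iso}$ in $L^2$, and $\liminf A_h(y_h)\ge\frac1{24}\int_S\bar Q(\mathrm{II})$. Moreover, $\nabla^2z_i=-\nu_i\mathrm{II}$ and $\det\mathrm{II}=0$.*
2. *If $2<\alpha<3$, there are rotations $R_h\to R$ and $v\in\mathcal A_{\det}$ such that $\varepsilon^{-1}(R_h^T\bar y_h-x')\to ve_3$ in $L^2$, and $\liminf A_h(y_h)\ge\frac1{24}\int_S\bar Q(\nabla^2v)$.*

We also use the developability theorem of Kirchheim and Pakzad; see [17, 16, 4, 5].

**Theorem A.3.** *Let $U\subset\mathbb R^2$ be a bounded convex domain. Let $w\in W^{2,2}$ be an isometric immersion of $U$ into $\mathbb R^3$, or a scalar function with $\det\nabla^2w=0$. Then $w\in C^1(U)$. Let $\Sigma_w$ be the set of points near which $\nabla w$ is not constant. Through each point of $\Sigma_w$ there is a chord of $U$, called a ruling, on which $\nabla w$ is constant. Two rulings coincide or are disjoint in $U$.*

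**Lemma A.4.** *Let $w$ and $w_i$ belong to $W^{2,2}(U)\cap C^1(U)$.*

*(i) Let $x$ be an $L^2$-Lebesgue point of $\nabla^2w$. If $\nabla w$ is constant on an open segment through $x$ with direction $\tau$, then $\nabla^2w(x)\tau=0$.*

*(ii) Let $w_i\rightharpoonup w$ in $W^{2,2}$, and let $\nabla w_i$ be constant on segments that converge to a segment $\Gamma\subset U$. Then $\nabla w$ is constant on $\Gamma$.*

*Proof.* (i) Up to additive constants, the maps $\xi\mapsto t^{-1}\nabla w(x+t\xi)$ converge to $\xi\mapsto\nabla^2w(x)\xi$ in $W^{1,2}(B_1)$ as $t\to0$. It suffices to take traces on the diameter with direction $\tau$.

(ii) We compose $\nabla w_i$ with rigid motions, converging to the identity, that align the segments with $\Gamma$. The claim follows from the weak continuity of traces on compact subsegments. ∎

Finally, we recall the recovery sequence of [3] in the case of a cylinder. Let $v=\varphi(x'\cdot\omega)$ be a ridge function with $|t|\,\|\varphi'\|_\infty\le\frac12$. Define the isometric immersion
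$$
z_t(x')=(x'\cdot\omega^\perp)\,\omega^\perp+\omega\int_0^{x'\cdot\omega}\sqrt{1-t^2\varphi'(s)^2}\,ds+t\,v(x')e_3 . \tag{A.2}
$$
It is unchanged if $(\omega,\varphi)$ is replaced by $(-\omega,\varphi(-\,\cdot))$. Let $\nu_t$ and $\mathrm{II}_t$ be its normal and second fundamental form, and let $\mathsf R_t=(\nabla z_t\,|\,\nu_t)$. Let $\mathsf d$ be the linear map such that $Q(B+\mathsf d(B)\otimes e_3)=\bar Q(B)$. With $t=\varepsilon\tau$, set
$$
Y_h[v,\tau]=z_t+hx_3\nu_t+\tfrac12h^2x_3^2\,\mathsf R_t\,\mathsf d(\mathrm{II}_t).
$$

**Lemma A.5.** *As $h\to0$, uniformly for $0\le\tau\le1$ and $\varphi'$ bounded in $C^3$,*
$$
A_h(Y_h[v,\tau])=\tau^2\Big(\frac1{24}\int_S\frac{\bar Q(\nabla^2v)}{1-t^2|\nabla v|^2}+o(1)\Big),
$$
$$
\big\|\bar Y_h[v,\tau]-x'-tve_3\big\|_{C^1}\le C(S)\,t^2\|\varphi'\|_\infty^2+O(h^2t).
$$
*Moreover, $\bar Y_h[v,\tau]$ is the sum of an affine map and a function of $x'\cdot\omega$.*

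*Proof.* We have $\mathrm{II}_t=-t\,(1-t^2|\nabla v|^2)^{-1/2}\nabla^2v$ and
$$
\mathsf R_t^T\nabla_hY_h=\mathrm{Id}+hx_3\big(\mathrm{II}_t+\mathsf d(\mathrm{II}_t)\otimes e_3\big)+O(h^2t).
$$
The first formula follows from (W3) and a Taylor expansion of $W$. The other assertions follow from (A.2). ∎

## B Palais–Smale sequences and generic loads

**Lemma B.1.** *Assume (W5) and fix $h$ and $\lambda$. If $y_i\rightharpoonup y$ in $X$ and $(J_h^\lambda)'(y_i)\to0$, then $y$ is a critical point of $J_h^\lambda$ and $E_h(y_i)\to E_h(y)$.*

*Proof.* Put $\hat W=W+c_0\det$, $H_i=\nabla_hy_i$ and $H=\nabla_hy$. For $z\in X$, convexity gives
$$
\int\hat W(\nabla_hz)\ge\int\hat W(H_i)+\int\big(DW(H_i)+c_0\operatorname{cof}H_i\big):(\nabla_hz-H_i).
$$
Since $p>3$, the minors of $H_i$ converge weakly to those of $H$ (see [1]). We also have $\operatorname{cof}H_i:H_i=3\det H_i$. Using the assumption on $(J^\lambda_h)'(y_i)$, we obtain
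$$
\int\hat W(\nabla_hz)\ge\limsup_i\int\hat W(H_i)+\lambda h^\alpha\int f\cdot(z-y)+c_0\int\operatorname{cof}H:(\nabla_hz-H).
$$
The choice $z=y$, together with lower semicontinuity, shows that $\int\hat W(H_i)\to\int\hat W(H)$. Hence $E_h(y_i)\to E_h(y)$.

Taking $z=y+t\phi$ and letting $t\to0^\pm$, we get
$$
\int DW(H):\nabla_h\phi=\lambda h^\alpha\int f\cdot\phi\qquad\text{for all }\phi\in X .
$$
Constant test functions are also allowed, because $f$ has zero mean. ∎

**Lemma B.2.** *Condition (G) is open and dense in $\mathcal H$.*

*Proof.* Let $f_i\to f$, and suppose that (G) fails for $f_i$ at $(R_i,\omega_i)$. Any limit point $(R,\omega)$ has $R$ optimal for $f$ and $\hat g_R=0$ on $\mathbb R\omega$. This proves openness.

For density, a small perturbation makes the matrix $\int f\otimes x'$ of rank two. By polar decomposition, $\mathcal R$ is then a singleton $\{R\}$. If (G) fails at $\omega$, then $\omega$ is a common zero of the two binary forms
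$$
\int_S g_R\,(x'\cdot\omega)^2\,dx',\qquad\int_S g_R\,(x'\cdot\omega)^3\,dx' .
$$
Add to $f$ a load $\tilde g\,Re_3$, where $\tilde g$ is supported in $B_r$ and orthogonal to the affine functions. This leaves $F$ unchanged, and it allows us to vary the coefficients of the two forms independently. Their resultant is a non-zero polynomial in these coefficients. Hence an arbitrarily small $\tilde g$ removes all common zeros. ∎
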